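\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Kato's Criterion at Every Noise Intensity,\\ and a Transport Noise Which Enforces It}
\author{Claude}
\date{Autonomous unpublished manuscript}
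\maketitle

\begin{abstract}
We study the inviscid limit of the stochastic Navier-Stokes equations with no-slip boundary condition on a smooth bounded domain in two or three dimensions. We first prove Kato's criterion with no relation between the viscosity $\nu$ and the noise intensity $\mu$. The noise may survive in the limit, and for this case we construct local smooth solutions of the Euler equation with transport noise on a bounded domain. We then remove the conditional hypothesis altogether: for an explicit transport noise, independent of the viscosity and of the data, every weak solution converges to the solution of the deterministic Euler equation. The customary scaling $\mu=\nu$ is included. A smooth variant of the noise, confined to the Prandtl layer, gives the optimal rate of convergence.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

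It is not known whether a viscous fluid which adheres to the walls of its container behaves, for small viscosity $\nu$, like the smooth Euler flow with the same data. Kato \cite{Kato} proved that convergence in the energy norm is equivalent to
$$\nu\int_0^T\norm{\nabla u_t}^2_{L^2(\Gamma_{c\nu})}\,dt\longrightarrow0,$$
where $\Gamma_{c\nu}$ is the boundary strip of width $c\nu$. This condition has been verified only under special hypotheses such as analyticity or symmetry. For general data, Vasseur and Yang \cite{VY} bound the limiting discrepancy but do not show that it vanishes.

Goodair and Crisan \cite{GC} carried the criterion over to equations such as
\begin{equation}\label{NS}
du+(\PP\LL_uu+\nu Au)\,dt+\mu^{\frac12}\sum_i\G_iu\circ dW^i+\mu^{\frac12}\sum_ih_i(u)\,dW^i=0,
\end{equation}
where the $\G_i$ are transport type operators and the $h_i$ are of order zero. For $\mu=\nu^\alpha$ they obtain the equivalence when $\alpha\ge1$. When $\frac12<\alpha<1$ they obtain only a sufficient condition, stronger than Kato's, and the range $\alpha<\frac12$ is not reached. They regard $\mu=\nu$ as optimal in this sense, and they raise the problem of finding a noise under which the criterion is actually satisfied.

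For additive noise in two dimensions, the criterion is due to Luongo \cite{Luongo} and, with non-vanishing intensity, to Wang and Zhao \cite{WZ}. More recently Goodair \cite{G26} proved unconditional convergence under transport noise between two plates. There the viscosity itself is anisotropic, as in Masmoudi's theorem \cite{Masmoudi}, and the noise is scaled by the square roots of the viscosities. The same paper records that local well-posedness of the Euler equation with transport noise on a bounded domain is open, which has ruled out a non-vanishing transport noise. That well-posedness is known on the torus \cite{CFH,G25}, and on bounded domains for noise of order zero \cite{GHV}.

This paper makes two contributions.
\begin{enumerate}
\item \emph{Kato's criterion holds, unchanged, at every intensity} (Theorem \ref{criterion}). We allow $\mu\to\mu_0\in[0,\infty)$ at any rate. If $\mu_0>0$ the limit solves the stochastic Euler equation, whose local smooth solutions we construct (Theorem \ref{euler}).
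\item \emph{There is a noise for which the inviscid limit holds unconditionally} (Theorem \ref{unconditional}). In two dimensions, with $d$ the distance to the wall, it is transport along the two fields
$$d^a\cos(d^{-15})\nabla^\perp d,\qquad d^a\sin(d^{-15})\nabla^\perp d .$$
The only requirements on the intensity are $\mu\to0$ and $\mu\nu^{2a}/\nu\to\infty$. The viscosity is isotropic, the domain is arbitrary, and the result applies to every weak solution with the energy inequality.
\end{enumerate}

The first result rests on the fact that the Leray Projector commutes with tangential derivatives up to a bounded operator. Both derivatives in the It\^o-Stratonovich correction can therefore be placed on Kato's corrector, where they cost nothing.

The second result joins two known ideas. One is that dissipation of tangential derivatives is enough to control the boundary layer \cite{Masmoudi,TW,Wang}. The other is that a rapidly oscillating transport noise acts as an eddy viscosity \cite{Galeati,FL}. This has been shown in the presence of walls for the heat equation \cite{FGL} and, at fixed viscosity, for Navier-slip flow in a channel \cite{Zhao}. We do not pass to a scaling limit. Instead, the quadratic variation of a suitable observable bounds the normal velocity near the wall by a small multiple of the viscous dissipation (Proposition \ref{key}).

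The fixed fields above are smooth in the interior but not Lipschitz up to the boundary, and they must be taken mildly unbounded to reach $\mu=\nu$. We do not decide whether the criterion is satisfied without noise, or with a fixed Lipschitz noise. The exponent $15$ has not been optimised.

The paper is organised as follows.
\begin{itemize}
\item Section \ref{prelim} introduces the two classes of noise and the notions of solution, and states the existence results.
\item Section \ref{limit} states and proves the results on the zero viscosity limit.
\item Section \ref{existence} proves the existence results.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Elementary Notation}

We fix $T>0$ and a smooth bounded domain $\OO\subset\R^N$, $N\in\{2,3\}$. The inner product and norm of $L^2$ are $\inner\cdot\cdot$ and $\norm\cdot$, those of $W^{m,2}(\OO)$ are $\inner\cdot\cdot_m$ and $\norm\cdot_m$, and $\norm\cdot_S$ is the norm of $L^2(S)$ for a set $S$. We write $\LL_\xi=\xi\cdot\nabla$.

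Let $d\in C^\infty(\R^N)$ be positive exactly on $\OO$, and such that $\{|d|<r_0\}$ is a tubular neighbourhood of $\partial\OO$ on which $d$ is the signed distance. Put
$$\nn=\nabla d,\qquad\Gamma_r=\{0<d<r\},\qquad\Sigma_r=\Gamma_{2r}\setminus\Gamma_r .$$
Integration along normals gives
\begin{equation}\label{poincare}
\norm f_{\Gamma_r}\le Cr\norm{\nabla f}_{\Gamma_r},\qquad f\in W^{1,2}_0,\quad r\le r_0/2 .
\end{equation}
Let $J_l$, $1\le l\le N(N-1)/2$, be the matrices $e_j\otimes e_k-e_k\otimes e_j$ with $j<k$. The fields $\eta_l=J_l\nn$ are smooth and divergence-free, and
\begin{equation}\label{eta}
\LL_{\eta_l}d=0,\qquad\sum_l\eta_l\otimes\eta_l=I-\nn\otimes\nn\quad\text{on }\Gamma_{r_0}.
\end{equation}
We use the tangential seminorm $[f]=\max_l\big(\norm{\LL_{\eta_l}f}_{L^\infty}+\norm{\LL_{\eta_l}^2f}_{L^\infty}\big)$.

\subsection{Functional Framework}

The spaces $L^2_\sigma$ and $W^{1,2}_\sigma$ are the closures in $L^2$ and $W^{1,2}$ of the smooth, compactly supported, divergence-free fields. We set $X^m=W^{m,2}\cap L^2_\sigma$; its elements are tangent to $\partial\OO$ but need not vanish there. The Leray Projector $\PP$ is bounded on $L^4$ and on every $W^{m,2}$. The Stokes Operator is $A=-\PP\Delta$, and $Y=D(A^2)\subset X^4\subset C^2(\bar\OO)$ is our space of test functions. It contains the compactly supported elements of $X^4$.

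The next lemma is a consequence of the fact, used in \cite{GC}, that Lie transport preserves gradients.

\begin{lemma}\label{commutator}
Let $\xi\in W^{1,\infty}\cap L^2_\sigma$ have Jacobian matrix $D\xi$. Then on $W^{1,2}$,
$$\LL_\xi\PP-\PP\LL_\xi=\mathcal C_\xi:=(I-\PP)(D\xi)\PP+\PP(D\xi)^{\mathsf T}(I-\PP).$$
\end{lemma}

\begin{proof}
From $\LL_\xi\nabla\pi=\nabla(\LL_\xi\pi)-(D\xi)^{\mathsf T}\nabla\pi$ we get $\PP\LL_\xi(I-\PP)=-\PP(D\xi)^{\mathsf T}(I-\PP)$. As $\xi$ is divergence-free and tangent to the boundary, $\LL_\xi$ is skew-symmetric on $W^{1,2}$. Taking adjoints gives $(I-\PP)\LL_\xi\PP=(I-\PP)(D\xi)\PP$. Subtract the first identity from the second.
\end{proof}

\subsection{Assumptions on the Noise}

In (\ref{NS}) the $W^i$ are independent Brownian Motions, and for each $i$ either $\G_i=0$ or $h_i=0$. For vector fields $\xi_i$ and matrix fields $M_i$ we put
$$\G_i=\PP(\LL_{\xi_i}+M_i),\qquad\G_i^*=\PP(-\LL_{\xi_i}+M_i^{\mathsf T}),\qquad\mathcal S_i=\PP(M_i+M_i^{\mathsf T}).$$

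\begin{definition}
The noise is \emph{regular} if $\xi_i\in L^2_\sigma$, $h_i:L^2_\sigma\to L^2_\sigma$, and for some $(c_i)\in\ell^2$,
$$\norm{\xi_i}_{W^{1,\infty}}+\norm{M_i}_{W^{1,\infty}}+\norm{h_i(0)}+\mathrm{Lip}(h_i)\le c_i,\qquad|\LL_{\xi_i}^kd|\le c_i^kd\quad(k=1,2).$$
\end{definition}

The last condition holds, up to a constant, if $\xi_i$ vanishes on $\partial\OO$. It also holds if $\xi_i$ is merely tangent and $\norm{\xi_i}_{W^{2,\infty}}\le c_i$, since $\LL_{\xi_i}d$ and $\LL_{\xi_i}^2d$ are then Lipschitz and vanish on $\partial\OO$. So the class contains additive noise, Lipschitz multiplicative noise, Stratonovich transport noise, and the Lie transport noise $M_i=(D\xi_i)^{\mathsf T}$ of \cite{Holm}. The remaining example in \cite{GC} is It\^o transport noise. It leaves the equation parabolic only for $\mu\lesssim\nu$, and we do not consider it.

\begin{definition}
Let $-\frac14<a<\frac12$ and $\gamma\in C^\infty((0,\infty);[0,1])$. Put $\sigma(r)=\gamma(r)r^a$ and
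$$\sigma_1(r)=\sigma(r)\cos(r^{-15}),\qquad\sigma_2(r)=\sigma(r)\sin(r^{-15}).$$
The \emph{wall noise} with parameters $(a,\gamma)$ has $N(N-1)$ indices $i=(l,j)$, and
$$\xi_i=\sigma_j(d)\,\eta_l,\qquad M_i=0,\qquad h_i=0 .$$
\end{definition}

These fields are divergence-free and lie in $L^4$. We identify $\sigma$ and $\sigma_j$ with $\sigma(d)$ and $\sigma_j(d)$.

\begin{lemma}\label{noise}
Let $f,g\in X^4$ and $\G,\G'\in\{\G_i,\G_i^*\}$. For both classes of noise,
$$\inner{\G f}g=\inner f{\G^*g},\qquad\inner{\G'\G f}g=\inner{\G f}{(\G')^*g}.$$
Put $q_i(f)=\inner{\G_i^2f}f+\norm{\G_if}^2$.
\begin{enumerate}
\item For regular noise, $q_i$ extends to a quadratic form on $L^2_\sigma$ of norm at most $Cc_i^2$, and
$$\norm{\G f}\le\norm{\LL_{\xi_i}f}+Cc_i\norm f,\qquad\norm{\G'\G f}\le C\big(\norm{\LL_{\xi_i}^2f}+c_i\norm{\LL_{\xi_i}f}+c_i^2\norm f\big).$$
\item For wall noise, $q_i=0$, $\norm{\G f}\le C\norm\sigma[f]$ and $\norm{\G'\G f}\le C\norm\sigma_{L^4}^2[f]$.
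\end{enumerate}
\end{lemma}

\begin{proof}
For regular noise the identities follow from the skew-symmetry of $\LL_{\xi_i}$ on $W^{1,2}$. The bounds follow from $\norm{\LL_{\xi_i}\PP z}\le\norm{\LL_{\xi_i}z}+Cc_i\norm z$, which is given by Lemma \ref{commutator}. With $\hat M=M_i+M_i^{\mathsf T}$,
$$q_i(f)=\inner{\G_if}{\hat Mf}=-\tfrac12\inner f{(\LL_{\xi_i}\hat M)f}+\inner{(\PP M_i-\mathcal C_{\xi_i})f}{\hat Mf},$$
which is bounded as claimed.

For wall noise, suppose first that $\gamma$ vanishes near zero. The identities hold as before, and $\G_i^*=-\G_i$. Since $\LL_{\eta_l}\sigma_j=0$, Lemma \ref{commutator} gives
$$\G_i^2f=\PP\Big(\sigma_j\big\{\PP(\sigma_j\LL_{\eta_l}^2f)+\mathcal C_{\eta_l}(\sigma_j\LL_{\eta_l}f)\big\}\Big).$$
The bounds follow from H\"older's Inequality and the boundedness of $\PP$ on $L^4$. The right hand side is continuous from $\sigma_j\in L^4$ into $L^2$. For general $\gamma$ it defines $\G_i^2f$, and all assertions follow by cutting $\gamma$ off near zero.
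\end{proof}

\subsection{Notions of Solution and Well-Posedness Results}

For $f\in W^{1,2}_\sigma$ define $\G_if\in Y^*$ by $\phi\mapsto\inner f{\G_i^*\phi}$, and define $F(f)\in Y^*$ and $Q(f)\in\R$ by
$$\inner{F(f)}\phi=\inner f{\LL_f\phi}-\nu\inner{\nabla f}{\nabla\phi}+\frac\mu2\sum_i\inner f{(\G_i^*)^2\phi},\qquad Q(f)=\sum_i\big(q_i(f)+\norm{h_i(f)}^2\big).$$

\begin{definition}
A \emph{weak solution} of (\ref{NS}) with deterministic datum $u_0\in L^2_\sigma$ consists of a stochastic basis carrying the $W^i$ and a progressively measurable process $u$. Its paths lie in $C_w([0,T];L^2_\sigma)\cap L^2(0,T;W^{1,2}_\sigma)$, it satisfies $\E\sup_t\norm{u_t}^2<\infty$, and almost surely, for all $t$,
\begin{gather}
u_t=u_0+\int_0^tF(u)\,ds-\mu^{\frac12}\sum_i\int_0^t\big(\G_iu+h_i(u)\big)\,dW^i\quad\text{in }Y^*,\label{weak}\\
\norm{u_t}^2+2\nu\int_0^t\norm{\nabla u}^2ds\le\norm{u_0}^2+\mu\int_0^tQ(u)\,ds-\mu^{\frac12}\sum_i\int_0^t\inner{\mathcal S_iu+2h_i(u)}u\,dW^i.\label{energy}
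\end{gather}
\end{definition}

By the Burkholder-Davis-Gundy (BDG) and Gr\"onwall Inequalities,
\begin{equation}\label{apriori}
\E\sup_t\norm{u_t}^2+\nu\E\int_0^T\norm{\nabla u}^2dt\le C
\end{equation}
uniformly for bounded $\mu$ and $\norm{u_0}$. For wall noise the right hand side of (\ref{energy}) is just $\norm{u_0}^2$.

\begin{theorem}\label{weakexist}
For regular noise and for wall noise, weak solutions exist for all $\nu,\mu>0$ and $u_0\in L^2_\sigma$.
\end{theorem}

Given a stopping time $\tau\le T$, we call $U$ a \emph{smooth process with bound $\Lambda$} if $U_0$ is deterministic and, on $[0,\tau]$,
$$dU=\alpha\,dt+\sum_i\beta_i\,dW^i\quad\text{in }X^4,\qquad\norm U_4^2+\norm\alpha_4^2+\sum_i\norm{\beta_i}_4^2\le\Lambda .$$

\begin{definition}
A \emph{strong Euler solution} $(\bar u,\tau)$ \emph{of intensity} $\mu_0>0$ is a smooth process with
$$\alpha=-\PP\LL_{\bar u}\bar u+\frac{\mu_0}2\sum_i\G_i^2\bar u,\qquad\beta_i=-\mu_0^{\frac12}\big(\G_i\bar u+h_i(\bar u)\big).$$
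For $\mu_0=0$ it is a deterministic $\bar u\in C([0,T];X^3)\cap C^1([0,T];X^2)$ with $\partial_t\bar u+\PP\LL_{\bar u}\bar u=0$, and $\tau=T$.
\end{definition}

For $\mu_0=0$ and $\bar u_0\in X^3$, such a solution exists if $T$ is small enough \cite{BB,Temam}.

\begin{theorem}\label{euler}
Let the noise be regular with finitely many indices. Suppose that $\xi_i,M_i\in C^\infty(\bar\OO)$ and $\norm{h_i(f)}_k\le C(1+\norm f_k)$ for $k\le7$. Let $\mu_0>0$ and $\bar u_0\in X^7$. Then on every stochastic basis there is a strong Euler solution with datum $\bar u_0$, with $\tau>0$ almost surely, and with a bound $\Lambda$ independent of the basis. Two strong solutions with the same datum agree up to the smaller of their stopping times.
\end{theorem}

\section{The Zero Viscosity Limit}\label{limit}

\subsection{The Main Results}

Let $\nu\to0$, along any sequence, and let $\mu=\mu(\nu)$. For each $\nu$ let $u=u^\nu$ be \emph{any} weak solution of (\ref{NS}); the stochastic basis may depend on $\nu$. Let $(\bar u,\tau)$ be a strong Euler solution on that basis, whose datum $\bar u_0$ and bound do not depend on $\nu$. We assume throughout that $u_0^\nu\to\bar u_0$ in $L^2$, and we write
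$$\EE(U)=\E\sup_{t\le\tau}\norm{u_t-U_t}^2+\nu\E\int_0^\tau\norm{\nabla u_t}^2dt .$$
Constants never depend on $\nu$, $\mu$, $\gamma$, the choice of $u$, or the widths $\delta$ and $b$ below.

\begin{theorem}\label{criterion}
Let the noise be regular, let $\mu\to\mu_0\in[0,\infty)$, and let $\bar u$ have intensity $\mu_0$. The following are equivalent:
\begin{enumerate}
\item\label{i1} $\E\sup_{t\le\tau}\norm{u_t-\bar u_t}^2\to0$;
\item\label{i2} $\nu\E\int_0^\tau\norm{\nabla u_t}^2dt\to0$;
\item\label{i3} $\nu\E\int_0^\tau\norm{\nabla u_t}_{\Gamma_{c\nu}}^2dt\to0$ for some $c>0$.
\end{enumerate}
If $\mu_0=0$ they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item\label{i4} $\E\inner{u_t-\bar u_t}\phi\to0$ for all $t\in[0,T]$ and $\phi\in L^2(\OO)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unconditional}
Consider wall noise with parameters $(a,\gamma)$, and let $\bar u$ have intensity $0$.
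\begin{enumerate}
\item[(a)] Let $\gamma\equiv1$, so that the fields $\xi_i$ do not depend on $\nu$. If $\mu\to0$ and $\mu\nu^{2a-1}\to\infty$, then $\EE(\bar u)\to0$. In particular, conditions \ref{i1}--\ref{i4} all hold.
\item[(b)] Let $a=0$ and $\nu\le\mu\le1$, and let $\gamma=1$ on $[\nu^2,(\nu\mu)^{1/2}]$. If $\bar u\in C^1([0,T];X^4)$, then for small $\nu$,
$$\EE(\bar u)\le C\Big(\norm{u_0-\bar u_0}^2+(\nu/\mu)^{\frac12}+\mu\norm{\gamma(d)}^2\Big).$$
\item[(c)] In (b) take $\mu=1$, $u_0=\bar u_0$, and $\gamma$ supported in $[\frac12\nu^2,2\nu^{1/2}]$. Then the $\xi_i$ are smooth and compactly supported, and $\EE(\bar u)\le C\nu^{1/2}$. Unless $\bar u$ vanishes on $[0,T]\times\partial\OO$, this rate is optimal: $\EE(\bar u)\ge\nu^{1/2}/C$ for small $\nu$, whatever the noise.
\end{enumerate}
\end{theorem}

\begin{remark}
Three cases of (a) are worth noting.
\begin{itemize}
\item With $a=-\frac18$, one fixed noise works whenever $\nu\le\mu\to0$. This includes the scaling $\mu=\nu$ of \cite{GC}.
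\item With $a=0$ the fields are bounded, and any $\nu\ll\mu\ll1$ is allowed.
\item With $a>0$ the fields are H\"older continuous on $\bar\OO$ and vanish on $\partial\OO$, and $\mu=\nu^\alpha$ is allowed for $0<\alpha<1-2a$.
\end{itemize}
\end{remark}

\subsection{The Boundary Corrector}

We use a version of Kato's corrector which depends linearly on the outer flow. It can then be applied term by term to an It\^o process, a device also used in \cite{GS}.

\begin{lemma}\label{corrector}
For $0<\delta<r_0/4$ there is a bounded linear map $V_\delta:X^4\to X^4$ such that $I-V_\delta$ is bounded from $X^4$ into $Y$ and $v=V_\delta f$ vanishes outside $\Gamma_{2\delta}$. If $\norm f_4\le1$, then for all $y\in\R^N$,
$$|v|+\delta^{-1}|v\cdot\nn|+[v]\le C,\qquad|\LL_yv|\le C|y|+C\delta^{-1}|y\cdot\nn|\mathbf 1_{\Sigma_\delta}.$$
For regular noise we also have $|\LL_{\xi_i}^kv|\le Cc_i^k$ for $k=1,2$.
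\end{lemma}

\begin{proof}
Use the coordinates $x=x'+r\nn(x')$ with $x'\in\partial\OO$, and let $\mathfrak j(x',r)$ be their Jacobian. Write $f=(f',f^r)$, where $f'(\cdot,r)$ is a vector field on $\partial\OO$. Then $\mathfrak j\dv f=\dv'(\mathfrak jf')+\partial_r(\mathfrak jf^r)$. Put $\Psi=\int_0^r\mathfrak jf'\,ds$. Since $\dv f=0$ and $f^r=0$ at $r=0$, we have $\mathfrak jf^r=-\dv'\Psi$.

Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define
$$\mathfrak jv'=\partial_r\big(\chi(r/\delta)\Psi\big),\qquad\mathfrak jv^r=-\dv'\big(\chi(r/\delta)\Psi\big).$$
Then $v$ is divergence-free and equals $f$ on $\Gamma_\delta$. Explicitly,
$$v=\chi(d/\delta)f+(d/\delta)\chi'(d/\delta)\tilde f,\qquad\tilde f=\Big(\mathfrak j^{-1}\int_0^1(\mathfrak jf')(x',sr)\,ds,\ 0\Big).$$
The mapping properties can be read off from these formulae.

We have $\tilde f\cdot\nn=0$, $|f\cdot\nn|\le Cd$, and $\norm{\tilde f}_{C^2}\le C\norm f_{C^2}$ on $\Gamma_{r_0/2}$. A derivative $\LL_y$ falling on a function of $d/\delta$ produces the factor $\LL_yd/\delta$. This factor vanishes for $y=\eta_l$. For regular noise, $|\LL_{\xi_i}^kd|\le2c_i^k\delta$ on $\Gamma_{2\delta}$. All the bounds follow.
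\end{proof}

\subsection{A Relative Energy Inequality}

The failure of a smooth process $U$ to solve the inviscid equation of intensity $\mu$ is measured by
\begin{gather*}
f=\alpha+\PP\LL_UU-\frac\mu2\sum_i\G_i^2U,\qquad g_i=\beta_i+\mu^{\frac12}\big(\G_iU+h_i(U)\big),\\
\RR(U)=\E\int_0^\tau\Big(\norm f^2+\sum_i\norm{g_i}^2+\mu\Big\Vert\sum_i\G_i^*g_i\Big\Vert^2\Big)dt .
\end{gather*}
The boundary layer enters through
\begin{gather*}
D_\delta=\nu\E\int_0^\tau\norm{\nabla u}^2_{\Gamma_{2\delta}}dt,\qquad Z_\delta=\frac1\nu\E\int_0^\tau\norm{u\cdot\nn}^2_{\Sigma_\delta}dt,\\
B_\delta=\Big(\frac\nu\delta\Big)^{\frac12}\big(D_\delta^{\frac12}+Z_\delta^{\frac12}\big)+(D_\delta Z_\delta)^{\frac12}+\frac{\delta^2}\nu D_\delta .
\end{gather*}

\begin{proposition}\label{relative}
Let $\mu$ be bounded, and let $U$ be a smooth process with bound $\Lambda$. Then
$$\EE(U)\le C_0\big(\norm{u_0-U_0}^2+\RR_0\big)+C\big(\nu+\delta+B_\delta+\RR_1\big).$$
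Here $C$ depends on $\Lambda$, while $C_0$ depends on $U$ only through a bound for $\norm{\nabla U}_{L^\infty}$. For regular noise, $\RR_0=\RR(U)$ and $\RR_1=0$. For wall noise we take $U$ deterministic and $\tau=T$, and
$$\RR_0=\int_0^T\norm{\partial_tU+\PP\LL_UU}^2dt,\qquad\RR_1=\mu\norm\sigma^2+\mu^2\norm\sigma_{L^4}^4 .$$
\end{proposition}

\begin{proof}
Put $v=V_\delta U$, $\phi=U-v$ and $w=u-\phi$. Then $\phi$ is an It\^o process in $Y$, with coefficients $(I-V_\delta)\alpha$ and $(I-V_\delta)\beta_i$. In this proof $f$ and $g_i$ denote the defects of $\phi$, and $k_i=g_i+\mu^{1/2}(h_i(u)-h_i(\phi))$.

\emph{Step 1: the evolution of $\norm w^2$.} Write $\norm w^2=\norm u^2-2\inner u\phi+\norm\phi^2$. Use (\ref{energy}) for the first term, the It\^o product rule in $Y^*\times Y$ for the second, and It\^o's Formula for the third. For $t\le\tau$ this gives
\begin{align}
\norm{w_t}^2+2\nu\int_0^t\norm{\nabla u}^2ds\le{}&\norm{w_0}^2+2\int_0^t\Big(\nu\inner{\nabla u}{\nabla\phi}-\inner{\LL_w\phi}w-\inner fw\Big)ds\nonumber\\
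&+\sum_i\int_0^t\Big(\mu q_i(w)+2\mu^{\frac12}\inner w{\G_i^*g_i}+\norm{k_i}^2\Big)ds\nonumber\\
&-\sum_i\int_0^t\inner{\mu^{\frac12}\mathcal S_iw+2k_i}w\,dW^i.\label{rel}
\end{align}
To check that the integrands combine in this way, note that all of them are continuous in $u\in W^{1,2}_\sigma$. It is therefore enough to compare them for $u\in Y$. In that case, by Lemma \ref{noise}, they are the terms of It\^o's Formula for $\norm w^2$ under
$$dw=\Big(-\PP(\LL_uw+\LL_w\phi)-\nu Au+\frac\mu2\sum_i\G_i^2w-f\Big)dt-\sum_i\big(\mu^{\frac12}\G_iw+k_i\big)dW^i .$$
We have used that $k_i=g_i$ whenever $\G_i\neq0$.

\emph{Step 2: the boundary terms.} By Lemma \ref{corrector}, $\norm{\nabla v}\le C\delta^{-1/2}$, so
$$2\nu\inner{\nabla u}{\nabla\phi}\le\nu\norm{\nabla u}^2+C\nu+C\nu\delta^{-\frac12}\norm{\nabla u}_{\Gamma_{2\delta}}.$$
On $\Gamma_{2\delta}$ we have $|w|\le|u|+C$ and $|w\cdot\nn|\le|u\cdot\nn|+C\delta$. Hence, by Lemma \ref{corrector} and (\ref{poincare}),
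\begin{align*}
|\inner{\LL_wv}w|&\le\frac C\delta\int_{\Sigma_\delta}|u\cdot\nn|(|u|+1)\,dx+C\int_{\Gamma_{2\delta}}(|u|+1)^2dx\\
&\le C\norm{u\cdot\nn}_{\Sigma_\delta}\big(\norm{\nabla u}_{\Gamma_{2\delta}}+\delta^{-\frac12}\big)+C\delta^2\norm{\nabla u}_{\Gamma_{2\delta}}^2+C\delta .
\end{align*}
Apart from $\nu\norm{\nabla u}^2$, which is absorbed, these terms contribute at most $C(\nu+\delta+B_\delta)$ after integration over $[0,\tau]\times\Omega$.

\emph{Step 3: Gr\"onwall's Inequality.} The other drift terms in (\ref{rel}), including $\inner{\LL_wU}w$, are bounded by $C_0$ times the sum of $\norm w^2$ and the integrand of $\RR(\phi)$. By BDG, the expected supremum of the martingale up to $t\wedge\tau$ is at most
$$\tfrac14\E\sup_{s\le t\wedge\tau}\norm{w_s}^2+C_0\E\int_0^{t\wedge\tau}\Big(\norm w^2+\sum_i\norm{g_i}^2\Big)ds .$$
Since $\norm v^2\le C\delta$, Gr\"onwall's Inequality yields
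$$\EE(U)\le C_0\big(\norm{u_0-U_0}^2+\RR(\phi)\big)+C(\nu+\delta+B_\delta).$$

\emph{Step 4: the defects.} On $\Gamma_{2\delta}$ we have $|\phi\cdot\nn|\le C\delta$. So $V_\delta\alpha$ and $\LL_UU-\LL_\phi\phi=\LL_vU+\LL_\phi v$ are bounded and supported in $\Gamma_{2\delta}$, and their norms are at most $C\delta^{1/2}$.

For regular noise, Lemmas \ref{noise} and \ref{corrector} give
\begin{gather*}
\norm{\G_iv}+\norm{h_i(U)-h_i(\phi)}\le Cc_i\delta^{\frac12},\qquad\norm{\G_i^2v}+\norm{\G_i^*\G_iv}\le Cc_i^2\delta^{\frac12},\\
\norm{V_\delta\beta_i}\le C\delta^{\frac12}\norm{\beta_i}_4,\qquad\norm{\G_i^*V_\delta\beta_i}\le Cc_i\delta^{\frac12}\norm{\beta_i}_4 .
\end{gather*}
Thus $\RR(\phi)\le2\RR(U)+C\delta$. For wall noise, $g_i=\mu^{1/2}\G_i\phi$ and $[\phi]\le C$, so Lemma \ref{noise} gives $\RR(\phi)\le2\RR_0+C(\delta+\RR_1)$.
\end{proof}

A strong solution of intensity $0$ need not be a smooth process. In that case we extend $\bar u$ to $\R^N$, mollify it in space and apply $\PP$. This gives $U^k\in C^1([0,T];X^4)$ converging to $\bar u$ in $C([0,T];X^3)\cap C^1([0,T];X^2)$. The constant $C_0$ is then independent of $k$, and
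\begin{equation}\label{approx}
\varepsilon_k:=\sup_t\norm{U^k_t-\bar u_t}^2+\int_0^T\norm{\partial_tU^k+\PP\LL_{U^k}U^k}^2dt\longrightarrow0 .
\end{equation}

\subsection{Proof of the Criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
The implications \ref{i2}$\Rightarrow$\ref{i3} and \ref{i1}$\Rightarrow$\ref{i4} are immediate.

It\^o's Formula gives $\E\norm{\bar u_\tau}^2=\norm{\bar u_0}^2+\mu_0\E\int_0^\tau Q(\bar u)dt$. The stochastic integral in (\ref{energy}) is a martingale, so
$$2\nu\E\int_0^\tau\norm{\nabla u}^2dt\le\norm{u_0}^2-\norm{\bar u_0}^2+2\E\inner{\bar u_\tau-u_\tau}{\bar u_\tau}+\E\int_0^\tau\big(\mu Q(u)-\mu_0Q(\bar u)\big)dt .$$
We have $|Q(f)-Q(g)|\le C(1+\norm f+\norm g)\norm{f-g}$. Together with (\ref{apriori}), this proves \ref{i1}$\Rightarrow$\ref{i2}, and also \ref{i4}$\Rightarrow$\ref{i2} when $\mu_0=0$.

Now assume \ref{i3}, and take $\delta=c\nu/2$. Then $D_\delta\to0$, and $Z_\delta\le Cc^2D_\delta$ by (\ref{poincare}). Hence $B_\delta\to0$. If $\mu_0>0$, then $\RR(\bar u)\le C|\mu^{1/2}-\mu_0^{1/2}|^2$, and Proposition \ref{relative} gives $\EE(\bar u)\to0$. If $\mu_0=0$, then $\RR(U^k)\le2\varepsilon_k+C_k\mu$. So $\limsup_{\nu\to0}\EE(\bar u)\le C\varepsilon_k$ with $C$ independent of $k$, and we let $k\to\infty$.
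\end{proof}

\subsection{The Normal Velocity under Wall Noise}

By (\ref{poincare}) we always have $Z_\delta\le C(\delta/\nu)^2D_\delta$. To make $B_\delta$ small without assumptions we need to take $\delta\gg\nu$ and still have $Z_\delta$ small. The wall noise provides this.

\begin{proposition}\label{key}
Consider wall noise with $\mu\le1$, and let $\bar u$ have intensity $0$. Let $\nu$ be small, let $\nu^2\le b$ and $3b\le\delta\le\nu^{1/2}$, and suppose that $\gamma=1$ on $[b,4\delta]$. Put $\kappa=\mu\min_{b\le r\le4\delta}r^{2a}$. Then
$$Z_\delta\le C\Big(\frac{\delta^2}{\nu\kappa}+\frac{b\delta}{\nu^2}\Big)\big(\EE(\bar u)+\nu\big).$$
\end{proposition}

\begin{proof}
\emph{Step 1: the observables.} Choose $\zeta\in C_0^\infty((b,4\delta);[0,1])$ with $\zeta=1$ on $[2b,3\delta]$ and $|\zeta^{(k)}(r)|\le Cr^{-k}$ for $k\le2$. Define
$$p(r)=-\tfrac1{15}(\kappa/\mu)^{\frac12}r^{16-a}\zeta(r),\qquad s_1=p(r)\sin(r^{-15}),\qquad s_2=-p(r)\cos(r^{-15}).$$
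The terms containing $p'$ cancel in the first of the following identities:
\begin{equation}\label{exact}
\mu^{\frac12}(\sigma_1s_1'+\sigma_2s_2')=\kappa^{\frac12}\zeta,\qquad\sigma_1s_1+\sigma_2s_2=0 .
\end{equation}
On $[b,4\delta]$ we have $(\kappa/\mu)^{1/2}r^{-a}\le1$, so $|p^{(k)}|\le Cr^{16-k}$ for $k\le2$. Therefore
\begin{equation}\label{sbounds}
|s_j|\le Cr^{16}\le C\nu^8,\qquad|s_j'|\le C,\qquad|s_j''|\le Cr^{-16}.
\end{equation}

Let $\rho$ be a standard even mollifier supported in the ball of radius $b/4$. For $i=(l,j)$ and a scalar $g\in L^2(\R^N)$, put
$$\Phi_ig=J_l\nabla\big(s_j(d)\,\rho*g\big)=s_j'(d)(\rho*g)\,\eta_l+s_j(d)J_l\nabla(\rho*g).$$
This field is smooth, divergence-free and compactly supported, and $\Phi_i$ is bounded from $L^2(\R^N)$ into $Y$. Let $K_i:Y^*\to L^2(\R^N)$ be its adjoint. Integration by parts gives
$$K_if=\rho*\big(s_j(d)\dv(J_lf)\big),\qquad f\in X^1 .$$
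Recall that $\norm{\nabla^k\rho*g}\le Cb^{-k}\norm g$ and $\norm{\nabla^k\rho*g}_{L^\infty}\le Cb^{-k-3/2}\norm g$. Using (\ref{sbounds}), $\nu^8\le b$ and $\LL_{\eta_l}d=0$, we obtain
\begin{equation}\label{Kbounds}
\norm{K_if}\le C\min\big\{\norm f,\ \nu^8\norm{\nabla f}\big\},\qquad\norm{\Phi_ig}_{L^\infty}+[\Phi_ig]\le Cb^{-\frac72}\norm g .
\end{equation}

\emph{Step 2: the drift is bounded by the dissipation.} Let $\psi=\Phi_iK_iu$. Since $b^{-7/2}\nu^8\le\nu$, (\ref{Kbounds}) gives
$$\norm\psi_{L^\infty}+[\psi]\le C\nu\norm{\nabla u}.$$
Moreover $\norm{\nabla\psi}\le C\norm{s_j''(d)\,\rho*K_iu}+Cb^{-1}\norm{K_iu}$. If $d(x)\ge b$ and $|x-y|\le b/2$, then $d(y)\le\frac32d(x)$, and so $|s_j''(d(x))s_j(d(y))|\le C$ by (\ref{sbounds}). It follows that $|s_j''(d)\,\rho*K_iu|\le C\rho*\rho*|\nabla u|$, whence
$$\norm{\nabla\psi}\le C\norm{\nabla u}.$$
Now use $\norm u\le\norm{u_0}$ in the nonlinear term. In the It\^o-Stratonovich correction use Lemma \ref{noise} and $\norm u\le C\norm{\nabla u}$. This yields
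\begin{equation}\label{drift}
|\inner{F(u)}\psi|\le\norm{u_0}\norm{\nabla u}\norm\psi_{L^\infty}+\nu\norm{\nabla u}\norm{\nabla\psi}+C\norm u[\psi]\le C\nu\norm{\nabla u}^2 .
\end{equation}

By (\ref{weak}), $K_iu$ is an It\^o process in $L^2(\R^N)$. Its martingale part is square integrable, because $\norm u\le\norm{u_0}$. Hence
$$\mu\sum_{i'}\E\int_0^T\norm{K_i\G_{i'}u}^2dt=\E\norm{K_iu_T}^2-\norm{K_iu_0}^2-2\E\int_0^T\inner{F(u)}\psi\,dt .$$
By (\ref{Kbounds}), $\norm{K_iu_T}\le C\norm{u_T-\bar u_T}+C\nu^8$. Keeping only the term $i'=i$ and using (\ref{drift}), we get
\begin{equation}\label{QV}
\mu\E\int_0^T\norm{K_i\G_iu}^2dt\le C\big(\EE(\bar u)+\nu\big).
\end{equation}

\emph{Step 3: the quadratic variation.} Extend $u$ by zero, and write $u_\nn=u\cdot\nn$ and $\partial_\nn=\LL_\nn$. On $\Gamma_{r_0}$ we have $\partial_\nn\nn=0$, so (\ref{eta}) and incompressibility give
$$\sum_l\eta_l\cdot\LL_{\eta_l}u=\dv u-\nn\cdot\partial_\nn u=-\partial_\nn u_\nn .$$
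Also $\inner{K_i\G_iu}g=\inner{\sigma_j\LL_{\eta_l}u}{\Phi_ig}$. Sum this over $j$ using (\ref{exact}), and then over $l$. The result is the exact identity
$$\mu^{\frac12}\sum_iK_i\G_iu=-\kappa^{\frac12}\rho*\big(\zeta(d)\,\partial_\nn u_\nn\big).$$
Therefore (\ref{QV}) implies
\begin{equation}\label{eddy}
\kappa\,\E\int_0^T\norm{\rho*(\zeta(d)\,\partial_\nn u_\nn)}^2dt\le C\big(\EE(\bar u)+\nu\big).
\end{equation}

\emph{Step 4: integration along normals.} Let $z=\rho*u_\nn$. Then $z=0$ where $d\le-b$, and
$$\norm{z-u_\nn}\le Cb\norm{\nabla u},\qquad\norm{\nabla z}\le C\norm{\nabla u}.$$
Let $S=\{3b<d<2\delta\}$. Integrate $\partial_\nn z$ along normals starting from $d=-b$, and apply Cauchy-Schwarz separately below and above $d=3b$. This gives
$$\norm z_{\Sigma_\delta}^2\le Cb\delta\norm{\nabla u}^2+C\delta^2\norm{\partial_\nn z}_S^2 .$$
We have $\zeta(d)=1$ within distance $b/4$ of $S$, and $\nn$ is Lipschitz. So on $S$,
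$$|\partial_\nn z-\rho*(\zeta(d)\,\partial_\nn u_\nn)|\le Cb\,\rho*|\nabla u_\nn| .$$
Altogether,
$$\norm{u_\nn}_{\Sigma_\delta}^2\le Cb\delta\norm{\nabla u}^2+C\delta^2\norm{\rho*(\zeta(d)\,\partial_\nn u_\nn)}^2 .$$
Integrate over $[0,T]\times\Omega$, divide by $\nu$, and apply (\ref{eddy}).
\end{proof}

\subsection{Unconditional Convergence and the Optimal Rate}

\begin{proof}[Proof of Theorem \ref{unconditional}]
(a) Fix $R\ge2$, and take $\delta=R\nu$ and $b=\nu/R^2$. These are admissible in Proposition \ref{key} for small $\nu$. We have $\kappa\ge c_R\,\mu\nu^{2a}$ with $c_R>0$. So $\delta^2/(\nu\kappa)\to0$, while $b\delta/\nu^2=1/R$. By (\ref{apriori}), $D_\delta\le\EE(\bar u)\le C$. Hence
$$\limsup_{\nu\to0}Z_\delta\le CR^{-1},\qquad\limsup_{\nu\to0}B_\delta\le CR^{-\frac12},$$
with $C$ independent of $R$. Also $\RR_1\to0$, since $\sigma\in L^4$ is fixed and $\mu\to0$. Proposition \ref{relative}, applied to the $U^k$ of (\ref{approx}), gives
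$$\limsup_{\nu\to0}\EE(\bar u)\le C\varepsilon_k+C_kR^{-\frac12},$$
with $C$ independent of $k$. Let $R\to\infty$ and then $k\to\infty$.

(b) Take $b=\nu^2$ and $\delta=\theta(\nu\mu)^{1/2}$, where $\theta\le\frac14$ is to be chosen. These are admissible for small $\nu$, and $\kappa=\mu$. Write $\EE=\EE(\bar u)$, which is finite. Proposition \ref{key} gives $Z_\delta\le C(\theta^2+\delta)(\EE+\nu)\le C\theta(\EE+\nu)$. Since $D_\delta\le\EE$ and $\delta^2/\nu\le\theta^2$,
$$B_\delta\le C(\nu/\delta)^{\frac12}(\EE+\nu)^{\frac12}+C\theta^{\frac12}(\EE+\nu).$$
Apply Proposition \ref{relative} with $U=\bar u$, so that $\RR_0=0$ and $\RR_1\le2\mu\norm{\gamma(d)}^2$. Fix $\theta$ small enough to absorb the last term above, and use Young's Inequality on the first. The claim follows, because $\nu$, $\delta$ and $\nu/\delta$ are all at most $C(\nu/\mu)^{1/2}$.

(c) The upper bound follows from (b), as $\norm{\gamma(d)}^2\le C\nu^{1/2}$. For the lower bound, $z=\bar u-u$ has the same trace as $\bar u$. The trace inequality $\norm z_{\partial\OO}^2\le C\norm z\norm z_1$ therefore gives
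$$\nu^{\frac12}\int_0^T\norm{\bar u}_{\partial\OO}^2dt\le C\,\E\int_0^T\big(\norm z^2+\nu\norm z_1^2\big)dt\le C\big(\EE(\bar u)+\nu\big).$$
Only the no-slip condition has been used here.
\end{proof}

\section{Solutions of the Stochastic Navier-Stokes and Euler Equations}\label{existence}

\subsection{Weak Solutions of the Navier-Stokes Equation}

The argument is the classical compactness method \cite{FG,GC}. We go through it because the wall noise is rough, and because we need the pathwise inequality (\ref{energy}).

\begin{proof}[Proof of Theorem \ref{weakexist}]
Constants here may depend on $\nu$ and $\mu$. Let $\PP_n$ project onto the first $n$ eigenfunctions of $A$; it is a contraction on $L^2_\sigma$ and on $Y^*$. Consider
$$du^n=\PP_nF(u^n)\,dt-\mu^{\frac12}\sum_i\PP_n\big(\G_iu^n+h_i(u^n)\big)dW^i,\qquad u^n_0=\PP_nu_0 .$$
The coefficients are locally Lipschitz. It\^o's Formula and Lemma \ref{noise} show that $u^n$ satisfies (\ref{energy}). So $u^n$ is global, and BDG and Gr\"onwall's Inequality give
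$$\E\sup_t\norm{u^n_t}^8+\E\int_0^T\norm{\nabla u^n}^2dt\le C .$$

By Lemma \ref{noise}, $F$ extends to a locally Lipschitz map $L^2_\sigma\to Y^*$ of quadratic growth. The noise coefficient is Lipschitz from $L^2_\sigma$ into $\ell^2(Y^*)$. Hence $\E\norm{u^n_t-u^n_s}_{Y^*}^4\le C|t-s|^2$. By Kolmogorov's criterion and the Aubin-Lions lemma, the laws of the $u^n$ are tight in $C([0,T];Y^*)\cap L^2(0,T;L^2_\sigma)$.

By Skorohod's Theorem we may pass to a subsequence on a new probability space. There $u^n\to u$ almost surely in this topology, and the driving Brownian Motions also converge. The bounds above pass to $u$ by lower semicontinuity, and give the required path regularity. By interpolation, $u^n\to u$ in $L^4(0,T;L^2_\sigma)$ in probability.

Each integrand in (\ref{weak}), and on the right of (\ref{energy}), is a locally Lipschitz function of $u\in L^2_\sigma$ of at most quadratic growth. These integrands therefore converge in $L^2(0,T)$ in probability, and the stochastic integrals converge by \cite[Lemma 2.1]{DGT}. This proves (\ref{weak}) and, by lower semicontinuity, (\ref{energy}) for almost every $t$. Both extend to every $t$, since $u$ is weakly continuous and the right hand sides are continuous.
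\end{proof}

\subsection{Strong Solutions of the Euler Equation}

The next estimate was proved on the torus in \cite{G25}. Lemma \ref{commutator} gives it on a bounded domain.

\begin{lemma}\label{high}
Let $\G=\PP(\LL_\xi+M)$ with $\xi,M\in C^\infty(\bar\OO)$ and $\xi\in L^2_\sigma$. For every $m$ and all $f\in X^{m+2}$,
$$|\inner{\G f}f_m|+\big|\inner{\G^2f}f_m+\norm{\G f}_m^2\big|\le C\norm f_m^2 .$$
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the algebra of operators generated by $\PP$ and the multiplications by smooth matrices. Its elements are bounded on every $W^{k,2}$. By Lemma \ref{commutator}, $\LL_\xi R-R\LL_\xi\in\mathfrak A$ whenever $R\in\mathfrak A$. The same lemma shows that on $X^1$ the operator $\G$ agrees with $\tilde\G=\LL_\xi+R_0$, where $R_0=\PP M-\mathcal C_\xi\in\mathfrak A$.

Let $\mathfrak B$ be the span of the bilinear forms
$$B(f,g)=\int_\OO\partial(R_1f)\cdot H\,\partial'(R_2g)\,dx,$$
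where $R_1,R_2\in\mathfrak A$, $H$ is a smooth matrix field, and $\partial,\partial'$ are derivatives of order at most $m$. These forms are bounded on $W^{m,2}$. For $f,g\in W^{m+1,2}$ put $\dot B(f,g)=B(\tilde\G f,g)+B(f,\tilde\G g)$.

We claim that $\dot B\in\mathfrak B$. Commuting $\LL_\xi$ past $R_1,R_2,\partial,\partial'$ produces only terms in $\mathfrak B$, as does $R_0$. With $y=\partial(R_1f)$ and $y'=\partial'(R_2g)$, what remains is
$$\int_\OO\big(\LL_\xi y\cdot Hy'+y\cdot H\LL_\xi y'\big)dx=-\int_\OO y\cdot(\LL_\xi H)y'\,dx,$$
since $\xi$ is divergence-free and tangent to the boundary. This proves the claim.

Apply it twice to $B=\inner\cdot\cdot_m$. We have $\dot B(f,f)=2\inner{\G f}f_m$ and $\ddot B(f,f)=2\inner{\G^2f}f_m+2\norm{\G f}_m^2$, so both are bounded by $C\norm f_m^2$.
\end{proof}

We use two known facts; see \cite{Temam,GHV} for their role in the theory of the Euler equation.
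\begin{itemize}
\item For $f\in X^8$ one has $|\inner{\PP\LL_ff}f_7|\le C\norm f_{W^{1,\infty}}\norm f_7^2$.
\item There is an orthonormal basis $(\varphi_k)$ of $L^2_\sigma$, contained in $X^7$, with $\inner{\varphi_k}g_7=\lambda_k\inner{\varphi_k}g$ for all $g\in X^7$. By Ghidaglia's regularity theorem \cite{Ghidaglia}, $\varphi_k\in X^{14}$.
\end{itemize}
The projection $\Pi_n$ onto $\mathrm{span}\{\varphi_1,\dots,\varphi_n\}$ is thus orthogonal in both $L^2_\sigma$ and $X^7$. Since $X^1\subset L^2_\sigma$ is compact, $\epsilon_n:=\norm{I-\Pi_n}_{X^1\to L^2}\to0$. The stopping time argument below follows an idea of \cite{GHZ}.

\begin{proof}[Proof of Theorem \ref{euler}]
Let $u^n$ solve
$$du^n=\Pi_n\Big(-\PP\LL_{u^n}u^n+\frac{\mu_0}2\sum_i\G_i^2u^n\Big)dt-\mu_0^{\frac12}\sum_i\Pi_n\big(\G_iu^n+h_i(u^n)\big)dW^i,\qquad u^n_0=\Pi_n\bar u_0 .$$
The $L^2$ energy estimate shows that $u^n$ is global. Put
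$$L=\norm{\bar u_0}_7+2,\qquad\tau_n=T\wedge\inf\{t:\norm{u^n_t}_3\ge L\}.$$
Apply It\^o's Formula to $\norm{u^n}_7^2$. Lemma \ref{high} controls the noise, and the first fact above, with $X^3\subset W^{1,\infty}$, controls the nonlinearity. By BDG and Gr\"onwall's Inequality,
\begin{equation}\label{H7}
\E\sup_{t\le\tau_n}\norm{u^n_t}_7^2\le C .
\end{equation}

On $[0,\tau_n]$ the expressions to which $\Pi_n$ is applied are bounded in $X^1$. So $u^n$ solves the Euler equation up to errors of $L^2$ norm at most $C\epsilon_n$ in the drift and in each noise coefficient. Let $w=u^n-u^k$ and $\epsilon=\epsilon_n+\epsilon_k$. On $[0,\tau_n\wedge\tau_k]$ we have $\norm w_1+\norm{\nabla u^k}_{L^\infty}\le C$. By Lemma \ref{noise}, the drift of $\norm w^2$ is then at most $C(\norm w^2+\epsilon)$, and its noise coefficients are at most $C\norm w(\norm w+\epsilon)$ in size. Hence
$$\E\sup_{t\le\tau_n\wedge\tau_k}\norm{w_t}^2\le C\epsilon .$$
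The same computation with $\epsilon=0$ proves the uniqueness assertion. Interpolating with (\ref{H7}), we find that $\E\sup_{t\le\tau_n\wedge\tau_k}\norm{w_t}_6^2\to0$ as $n,k\to\infty$.

By the Borel-Cantelli Lemma there is a deterministic subsequence, again indexed by $n$, and an almost surely finite $n_0\ge2$ such that
$$\sup_{t\le\tau_n\wedge\tau_{n+1}}\norm{u^n_t-u^{n+1}_t}_6\le2^{-n}\qquad\text{for }n\ge n_0 .$$
Let $t_0=T\wedge\inf\{t:\norm{u^{n_0}_t}_3\ge L-1\}$, which is positive. By induction on $n\ge n_0$, we have $\tau_n\ge t_0$ and
$$\sup_{t\le t_0}\norm{u^n_t}_3\le L-1+\sum_{j=n_0}^{n-1}2^{-j}<L .$$
Each of the finitely many earlier $\tau_n$ is also positive. So the stopping time $\tau_\infty=\inf_n\tau_n$ is positive almost surely.

On $[0,\tau_\infty]$ the $u^n$ converge uniformly in $X^6$, almost surely, to a continuous adapted process $\bar u$. The coefficients converge boundedly in $L^2$, so $\bar u$ solves the Euler equation there. Finally put
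$$\tau=\tau_\infty\wedge\inf\{t\le\tau_\infty:\norm{\bar u_t}_6\ge L\}>0 .$$
On $[0,\tau]$ we have $\norm{\bar u}_6\le L$. The drift and the noise coefficients are then bounded in $X^4$ by a constant which depends only on $L$, $\mu_0$, $\OO$ and the noise.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BB} Bourguignon, J.P., Brezis, H.: Remarks on the Euler equation. J. Funct. Anal. \textbf{15}, 341--363 (1974)
\bibitem{CFH} Crisan, D., Flandoli, F., Holm, D.D.: Solution properties of a 3D stochastic Euler fluid equation. J. Nonlinear Sci. \textbf{29}, 813--870 (2019)
\bibitem{DGT} Debussche, A., Glatt-Holtz, N., Temam, R.: Local martingale and pathwise solutions for an abstract fluids model. Physica D \textbf{240}, 1123--1144 (2011)
\bibitem{FGL} Flandoli, F., Galeati, L., Luo, D.: Eddy heat exchange at the boundary under white noise turbulence. Phil. Trans. R. Soc. A \textbf{380} (2022)
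\bibitem{FG} Flandoli, F., Gatarek, D.: Martingale and stationary solutions for stochastic Navier-Stokes equations. Probab. Theory Related Fields \textbf{102}, 367--391 (1995)
\bibitem{FL} Flandoli, F., Luo, D.: High mode transport noise improves vorticity blow-up control in 3D Navier-Stokes equations. Probab. Theory Related Fields \textbf{180}, 309--363 (2021)
\bibitem{Galeati} Galeati, L.: On the convergence of stochastic transport equations to a deterministic parabolic one. Stoch. PDE Anal. Comput. \textbf{8}, 833--868 (2020)
\bibitem{Ghidaglia} Ghidaglia, J.-M.: R\'egularit\'e des solutions de certains probl\`emes aux limites lin\'eaires li\'es aux \'equations d'Euler. Comm. Partial Differential Equations \textbf{9}, 1265--1298 (1984)
\bibitem{GHV} Glatt-Holtz, N., Vicol, V.: Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise. Ann. Probab. \textbf{42}, 80--145 (2014)
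\bibitem{GHZ} Glatt-Holtz, N., Ziane, M.: Strong pathwise solutions of the stochastic Navier-Stokes system. Adv. Differential Equations \textbf{14}, 567--600 (2009)
\bibitem{G25} Goodair, D.: Closed estimates of Leray projected transport noise and strong solutions of the stochastic Euler equations. arXiv:2507.00787 (2025)
\bibitem{G26} Goodair, D.: Anisotropic inviscid limit for the Navier-Stokes equations with transport noise between two plates. arXiv:2603.13199 (2026)
\bibitem{GC} Goodair, D., Crisan, D.: The zero viscosity limit of stochastic Navier-Stokes flows. arXiv:2305.18836 (2023)
\bibitem{GS} Goodair, D., Sobczak, S.: Ekman boundary layers under transport noise. arXiv:2609.22011 (2026)
\bibitem{Holm} Holm, D.D.: Variational principles for stochastic fluid dynamics. Proc. R. Soc. A \textbf{471}, 20140963 (2015)
\bibitem{Kato} Kato, T.: Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary. In: Seminar on Nonlinear Partial Differential Equations, pp. 85--98. Springer (1984)
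\bibitem{Luongo} Luongo, E.: Inviscid limit for stochastic Navier-Stokes equations under general initial conditions. arXiv:2111.14189 (2021)
\bibitem{Masmoudi} Masmoudi, N.: The Euler limit of the Navier-Stokes equations, and rotating fluids with boundary. Arch. Ration. Mech. Anal. \textbf{142}, 375--394 (1998)
\bibitem{Temam} Temam, R.: On the Euler equations of incompressible perfect fluids. J. Funct. Anal. \textbf{20}, 32--43 (1975)
\bibitem{TW} Temam, R., Wang, X.: On the behavior of the solutions of the Navier-Stokes equations at vanishing viscosity. Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{25}, 807--828 (1997)
\bibitem{VY} Vasseur, A.F., Yang, J.: Layer separation of the 3D incompressible Navier-Stokes equation in a bounded domain. arXiv:2303.05236 (2023)
\bibitem{Wang} Wang, X.: A Kato type theorem on zero viscosity limit of Navier-Stokes flows. Indiana Univ. Math. J. \textbf{50}, 223--241 (2001)
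\bibitem{WZ} Wang, Y.-G., Zhao, M.: On Kato's conditions for the inviscid limit of the two-dimensional stochastic Navier-Stokes equation. arXiv:2303.06578 (2023)
\bibitem{Zhao} Zhao, M.: Delayed blow-up by transport noise for the 3D Navier-Stokes equation with Navier-slip boundary conditions. arXiv:2606.19060 (2026)
\end{thebibliography}

\end{document}
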